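# A necessary and sufficient condition for the existence of independent random matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one Fubini extension, whose agent space extends the Lebesgue unit interval, that carries every random matching model in which mass balances and no two specified agents are linked with positive probability. Apart from a degenerate case, both conditions are necessary. The agents' complete histories are mutually independent. In every state, the matchings preserve the population measure and the exact law of large numbers holds. Applications include discrete- and continuous-time matching with standard Borel types, discontinuous matching rules and unbounded meeting rates.

## 1. Previous results and what is new

A *Fubini extension* [17] of two probability spaces is an extension of their product on which Fubini's theorem holds for all integrable functions. The strongest existence results for independent random matching that I know are the following.

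- Duffie and Sun [7] construct static full and partial matchings (Theorems 2.4 and 2.6). They also construct a discrete-time system with mutation, matching and type change (Theorem 3.1). There are finitely many types, independence is required pairwise, and the spaces for the partial and dynamic models depend on the parameters.
- Podczeck and Puzzello [16] construct a one-period uniform matching that works for arbitrary type assignments, including infinitely many types.
- Duffie and Sun [8] realize the finite-type dynamic model on an extension of the Lebesgue interval.
- Duffie, Qiao and Sun [5] add directed search and enduring partnerships. Biagini, Mazzon, Meyer-Brandis and Oberpriller [2] add a random environment. Both use finitely many types and a continuity assumption on the matching probabilities.
- Duffie, Qiao and Sun [6] construct continuous-time matching in which types follow Markov chains. I recall an announced version with more general type spaces, which I have not seen. The novelty claimed below does not rest on the type space alone.

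Each of these works constructs a particular class of models. This paper determines which models exist.

1. **Theorem 1** is a necessary and sufficient condition for existence. It assumes no Markov property, continuity, anonymity or tree structure. All models satisfying the condition are realized on the same space.
2. That space extends Lebesgue measure. Independence is mutual and holds for all agents, conditionally on any aggregate shock. Measure preservation and the law of large numbers hold in every state.
3. **Theorem 2** shows that, for anonymous models, it suffices to prescribe the law of each agent's own history. Existence is then equivalent to the symmetry of one measure.

Section 5 deduces stronger forms of all three existence theorems of [7]. It also realizes solutions of Boltzmann-type equations with unbounded rates, and gives models that internal hyperfinite matchings cannot realize.

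**Borrowed ideas.** The use of subsets of full outer measure in product spaces follows Podczeck [15] and Podczeck–Puzzello [16]. Invariant extensions of Lebesgue measure by transfinite recursion go back to Kakutani–Oxtoby [10]. The balance condition is the mass-transport principle [1]. The tree in Section 4 is a version of the unimodular Galton–Watson tree [1, 3]. All proofs are in ZFC.

## 2. The theorems

Throughout, $I=[0,1]$, $di$ is Lebesgue measure, and $\mathfrak c=|I|$.

### 2.1 General models

A **frame** consists of:

- a countable group $\Gamma$;
- a Borel action of $\Gamma$ on a standard Borel space $X$ of *records*;
- a Borel *name* map $n:X\to I$ that is injective on each orbit.

Put $N(x)=n(\Gamma x)$. Typically $\Gamma$ is generated by one involution for each matching round. A record lists the names and type histories of an agent, its partners, their partners, and so on. Then $\gamma x$ is the same information seen from the agent reached along $\gamma$.

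A **configuration** is a map $c:I\to X$ such that
$$n(c(i))=i,\qquad c\big(n(\gamma c(i))\big)=\gamma c(i).$$
It induces an action $\gamma\cdot i=n(\gamma c(i))$ on $I$. Involutions of $\Gamma$ act as matchings, whose fixed points are the unmatched agents.

Equivalently, a configuration is a collection of orbits whose name sets partition $I$. A collection of orbits with pairwise disjoint name sets is a *partial configuration*.

A **scheme** is a frame with a Borel probability kernel $(\mu_i)_{i\in I}$ satisfying $\mu_i\{n=i\}=1$. It is **admissible** if:

- **(B)** the measure $\mu=\int\mu_i\,di$ is $\Gamma$-invariant;
- **(D)** $\mu_i\{x:j\in N(x)\}=0$ whenever $i\ne j$.

To allow aggregate shocks, define an **admissible family** to be a frame with a jointly Borel kernel $(\mu_{\theta,i})$ that is an admissible scheme for every $\theta\in[0,1]$. Write $\mu_\theta=\int\mu_{\theta,i}\,di$.

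**Theorem 1.** *There are a complete extension $(I,\mathcal I,\lambda)$ of Lebesgue measure, a complete probability space $(\Omega,\mathcal F,P)$ with a uniform random variable $\theta$ onto $[0,1]$, and a Fubini extension $(I\times\Omega,\mathcal W,Q)$ with the following property.*

*For every admissible family there is a $\mathcal W$-measurable $\xi:I\times\Omega\to X$ such that, writing $\pi^\gamma=n(\gamma\xi)$:*

**(a)** *For every $\omega$, $\xi_\omega$ is a configuration and each $\pi^\gamma_\omega$ is a measure-preserving automorphism of $(I,\mathcal I,\lambda)$. The map $(i,\omega)\mapsto(\pi^\gamma_\omega(i),\omega)$ is a measure-preserving automorphism of $(I\times\Omega,\mathcal W,Q)$.*

**(b)** *Given $\theta$, the records $\xi_i$, $i\in I$, are mutually independent with laws $\mu_{\theta,i}$.*

**(c)** *For every $\omega$, $\xi_\omega$ is $\mathcal I$-measurable with distribution $\mu_{\theta(\omega)}$.*

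**(d)** *Let $\beta$ be an $\mathcal I$-measurable map into a standard Borel space. There are a version $(\kappa_j)$ of its conditional law given the Borel sets of $I$, and a conull set $I_\beta$, with these properties:*

- *Given $\theta$, the variables $\big(\xi_i,(\beta(\pi_i^\gamma))_{\gamma}\big)$, $i\in I_\beta$, are mutually independent.*
- *For $i\in I_\beta$, given $\sigma(\theta,\xi_i)$, the $\beta$-types of the members $j$ of $N(\xi_i)\setminus\{i\}$ are independent with laws $\kappa_j$.*
- *If the law of $n(\gamma x)$ on $\{\gamma x\neq x\}$ is absolutely continuous under every $\mu_{\theta,i}$, for every $\gamma$, then $I_\beta=I$.*

***Conversely,*** *consider a scheme in which no $\mu_i$ is a point mass. Suppose some random configuration has pairwise independent records with laws $\mu_i$. Suppose also that, for some extension of Lebesgue measure, one of its realizations has distribution $\mu$ and induces a measure-preserving action. Then the scheme is admissible.*

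If the family does not depend on $\theta$, the independence statements are unconditional. Part (d) concerns type functions that need not be Borel, so $\beta(\pi_i^\gamma)$ need not be $\sigma(\xi_i)$-measurable.

### 2.2 Models specified one agent at a time

Let $H$ be a standard Borel space of *diaries*. Let $E$ be a standard Borel space of *entries*, with a Borel involution $e\mapsto\bar e$. An entry describes a meeting, and $\bar e$ describes the same meeting from the other side.

Borel maps $e_k:H\to E\cup\{\partial\}$, $k\in\mathbb N$, give the content of the $k$th *slot* of a diary, where $\partial$ means empty. We assume that for each $e$ one can choose, in a Borel way, a diary and a slot containing $e$. This can always be arranged by adding one-entry diaries to $H$.

Let $\rho_{\theta,i}$ be a Borel probability kernel into $H$. On the triples $(i,h,k)$ with $e_k(h)\ne\partial$, put
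$$C_\theta=di\,\rho_{\theta,i}(dh)\,\#(dk),$$
where $\#$ is counting measure. The **meeting intensity** $\Lambda_\theta$ is the image of $C_\theta$ under $(i,h,k)\mapsto e_k(h)$. We assume:

- **(H1)** $E$ is a countable union of Borel sets, each of finite $\Lambda_\theta$-measure for all $\theta$.
- **(H2)** In the disintegration $C_\theta=\int C_{\theta,e}\,\Lambda_\theta(de)$, the name $i$ has an atomless law under $C_{\theta,e}$ for $\Lambda_\theta$-almost every $e$.

Condition (H2) says that an entry does not identify its author. Let $u(i)$ be the number formed by the odd-place binary digits of $i$. Then (H2) holds whenever $\rho_{\theta,i}$ depends on $i$ only through $u(i)$, because the other digits remain uniform given the entry.

**Theorem 2.** *Assume (H1) and (H2). The following are equivalent.*

**(i)** *Every $\Lambda_\theta$ is invariant under $e\mapsto\bar e$.*

**(ii)** *On the space of Theorem 1 there are a $\mathcal W$-measurable $h:I\times\Omega\to H$ and, for every $\omega$, an involution $\Pi_\omega$ of $\{(i,k):e_k(h(i,\omega))\neq\partial\}$ such that:*

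- *$\Pi_\omega$ preserves $\lambda\otimes\#$;*
- *if $\Pi_\omega(i,k)=(j,l)$, then $j\ne i$ and $e_l(h(j,\omega))=\overline{e_k(h(i,\omega))}$;*
- *given $\theta$, the diaries $h_i$ are mutually independent with laws $\rho_{\theta,i}$;*
- *for every $\omega$, $h_\omega$ has distribution $\int\rho_{\theta(\omega),i}\,di$.*

*In (ii) one can also arrange that, in every state, no pair meets twice and the graph of meetings is a forest.*

## 3. Proof of Theorem 1

### 3.1 Necessity

For the given realization, $\gamma\xi_\omega=\xi_\omega\circ\pi_\omega^\gamma$. This yields (B).

Suppose (D) fails. Then $\{\pi_i^\gamma=j\}$ has positive probability for some $\gamma$ and some $j\ne i$. This event equals $\{\pi_j^{\gamma^{-1}}=i\}$, so it is independent of itself and has probability one. Hence $\xi_j=\gamma\xi_i$ almost surely. Thus $\xi_i$ is independent of itself and $\mu_i$ is a point mass, a contradiction.

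For existence, we first build a fixed supply of configurations, which defines $\lambda$. A state will consist of configurations that differ from members of this supply at countably many agents. Such changes do not affect cross-sectional distributions, but they give enough freedom to produce independence.

### 3.2 Three lemmas

We use Mycielski's theorem [14]: *if $R\subset[0,1]^2$ is Lebesgue null, there is a nonempty perfect set $K$ with $(y,y')\notin R$ for all distinct $y,y'\in K$.*

**Lemma 1 (avoidance).** *Let $(Y,\rho)$ be a standard Borel probability space. Let $M(y)\subset I$ be the set of values at $y$ of countably many Borel partial maps. Suppose $\rho\{y:j\in M(y)\}=0$ for every $j$. If $U\subset I$ and $|U|<\mathfrak c$, then $M(y)\cap U=\emptyset$ for some $y$.*

*Proof.* We may assume that no $M(y)$ is empty. Then $\rho$ is atomless, so $(Y,\rho)$ is isomorphic to the Lebesgue interval. The Borel relation $M(y)\cap M(y')\neq\emptyset$ has null sections and is therefore null. Mycielski's theorem gives $\mathfrak c$ points with pairwise disjoint sets $M(y)$. At most $|U|$ of these sets meet $U$. ∎

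**Lemma 2 (repair).** *In a scheme satisfying (D), let $c$ be a configuration and $c_0$ a countable partial configuration. Then some configuration extends $c_0$ and agrees with $c$ off a countable set.*

*Proof.* Suppose $c_m$ is a partial configuration with countable domain $V_m$. List the agents in the $c$-orbits that meet $V_m$. For each listed agent $j$ not yet covered, (D) gives a record $x$ named $j$ whose other names avoid the countably many names already covered. Add its orbit. This produces $c_{m+1}$.

The set $V=\bigcup_mV_m$ is countable and is a union of $c$-orbits. Use $\bigcup_m c_m$ on $V$ and $c$ elsewhere. ∎

**Lemma 3 (construction of measures).** *Let $\mathbb A$ be a partially ordered set in which every countable subset has an upper bound. Let $\Xi$ be a set. For $a\in\mathbb A$, let $\Xi_a\subset\Xi$ and let $f_a$ map $\Xi$ into a probability space $(Y_a,\rho_a)$. Assume:*

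- *if $a\le b$, then $\Xi_b\subset\Xi_a$ and $f_a=r_{ab}\circ f_b$ for a measure-preserving map $r_{ab}$;*
- *$f_a(\Xi_a)$ meets every measurable set of positive $\rho_a$-measure.*

*Then the sets $A\subset\Xi$ satisfying $A\cap\Xi_a=f_a^{-1}(B)\cap\Xi_a$, for some $a$ and some measurable $B$, form a $\sigma$-algebra. The assignment $A\mapsto\rho_a(B)$ is a probability measure on it. Each $\Xi_a$ is conull and each $f_a$ has law $\rho_a$.*

*Proof.* A representation at $a$ gives one of the same measure at every $b\ge a$. So countably many sets can be represented at a common index, and we have a $\sigma$-algebra.

If $B$ and $B'$ represent the same set at $a$, then $B\triangle B'$ misses $f_a(\Xi_a)$ and is null. Likewise, representatives of disjoint sets have null intersection. Hence the assignment is well defined and countably additive. ∎

### 3.3 Free products of schemes

We repeatedly use the following consequence of (D).

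> **Fresh names.** Suppose countably many records are drawn in succession. Each is drawn from a law $\mu_j$ of an admissible scheme, where the scheme and $j$ are determined by earlier draws. Almost surely, the new names $N(x)\setminus\{j\}$ of each draw avoid all earlier names and any countable set fixed in advance.

Let $(\Gamma_t,X_t,(\mu_i^t))$, $t\in T$, be a nonempty countable collection of admissible schemes. Let $G_T$ be the free product of the groups $\Gamma_t$. It acts on arrays $z=(z_t(g))_{t\in T,\,g\in G_T}$, with $z_t(g)\in X_t$, by $(hz)_t(g)=z_t(gh)$.

Let $X_T$ be the invariant Borel set of arrays such that:

- $n(z_t(g))$ does not depend on $t$ (call it $n_z(g)$);
- $z_t(\gamma g)=\gamma z_t(g)$ for $\gamma\in\Gamma_t$;
- $n_z(g)=n_z(h)$ implies $gz=hz$.

With $n(z)=n_z(1)$, this is a frame. For $T'\subset T$ there is a restriction map $X_T\to X_{T'}$. We identify $X_{\{t\}}$ with $X_t$.

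Configurations $c^t$, $t\in T$, induce an action of $G_T$ on $I$ and a configuration
$$c^T(i)=\big(c^t(g\cdot i)\big)_{t,g}\in X_T .$$
In the other direction, each $z\in X_T$ determines, for every $t$, a partial configuration $n_z(g)\mapsto z_t(g)$ with domain $N(z)$. We say that $z$ is **planted** in $(c^t)$ if every $c^t$ extends the corresponding partial configuration. Induction on word length then gives
$$c^T(n(z))=z. \tag{1}$$

We define a law $\mu_i^T$ on $X_T$ by growing a random structure from a root vertex named $i$.

1. For each $t$, draw $x\sim\mu_i^t$. Attach a copy of the orbit $\Gamma_tx$, called a *$t$-block*, identifying $x$ with the root. Each other point $y$ of the orbit becomes a new vertex named $n(y)$.
2. At each new vertex, named $j$ and created in a $t$-block, attach in the same way an $s$-block drawn from $\mu_j^s$ for every $s\ne t$.
3. Repeat step 2 at all vertices so created, using fresh randomness for every draw.

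Every vertex lies in exactly one $t$-block for each $t$. Hence $G_T$ acts transitively on the vertices. Let $z_t(g)$ be the record represented by the vertex $g\cdot\mathrm{root}$ in its $t$-block.

The draws can be arranged in one sequence, so all vertex names are almost surely distinct. Thus $z\in X_T$ almost surely, and $\mu_i^T$ is its law. Enumerating orbits by fixed enumerations of the groups shows that $\mu_i^T$ is Borel in $i$. For admissible families it is jointly Borel in $(\theta,i)$.

**Lemma 4.**

1. *The scheme $(\mu_i^T)$ is admissible, and restriction sends $\mu_i^T$ to $\mu_i^{T'}$.*
2. *Let $T$ and $D$ be disjoint, let $z\sim\mu_i^{T\cup D}$, and put $x=z|_T$. Given $x$, the restrictions $(gz)|_D$, one for each distinct point $gx$ of $G_Tx$, are independent with laws $\mu^D_{n(gx)}$.*

*Proof.* Condition (D) follows from the fresh-names observation. The restriction property follows by ignoring the other draws.

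For (B), fix $t$ and choose the root's name uniformly. The root's $t$-record $x$ has law $\mu^t$. Given $x$, every $y\in\Gamma_tx$, *including $x$ itself*, carries an independent branch. This branch consists of the $s$-blocks at $y$ for $s\ne t$, together with their descendants. Its law depends only on $n(y)$.

The conditional law $K(x,\cdot)$ of $z$ therefore satisfies $K(\gamma x,\cdot)=\gamma_*K(x,\cdot)$ for $\gamma\in\Gamma_t$. Since $\mu^t$ is invariant, $\mu^T$ is $\Gamma_t$-invariant. These groups generate $G_T$.

For part 2, the points of $G_Tx$ correspond to the vertices reached from the root through blocks with labels in $T$. The $D$-structures grown at these vertices use disjoint sets of draws. Each is grown by the rule defining $\mu_j^D$, where $j$ is the name of its starting vertex. ∎

### 3.4 The agent space

Up to isomorphism, we may take every record space to be a Borel subset of $\mathbb R$ and every group to have its underlying set in $\mathbb N$. There are then $\mathfrak c$ admissible schemes. Let $\mathcal D$ be an index set that lists each of them $\aleph_1$ times. Thus $|\mathcal D|=\mathfrak c$.

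A **test** consists of a nonempty countable $D\subset\mathcal D$, a standard Borel probability space $(Y,\rho)$, and countably many Borel partial maps $z_k:Y\to X_D$ such that:

- for almost every $y$, the sets $N(z_k(y))$ are pairwise disjoint;
- each fixed $j\in I$ belongs to $\bigcup_kN(z_k(y))$ with probability zero.

**Lemma 5.** *There are configurations $w^d$, $d\in\mathcal D$, with the following property. For every test and every Borel $B\subset Y$ with $\rho(B)>0$, some $y\in B$ satisfies*
$$w^D\big(n(z_k(y))\big)=z_k(y)$$
*for all $k$ for which $z_k(y)$ is defined.*

*Proof.* Taking $Y$ to be a Borel subset of $\mathbb R$, there are $\mathfrak c^{\aleph_0}=\mathfrak c$ pairs consisting of a test and a set $B$. List these pairs, together with all $(d,i)\in\mathcal D\times I$, along the initial ordinal $\mathfrak c$.

We build partial configurations recursively, using countably many names at each stage. The set $U$ of names used before any given stage then has cardinality less than $\mathfrak c$.

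At a stage $(d,i)$, do nothing if $w^d(i)$ is already defined. Otherwise apply Lemma 1 to $\mu_i^d$ on $\{n=i\}$, with $M(x)=N(x)\setminus\{i\}$. Add the orbit of the resulting record to $w^d$.

At a test stage, condition $\rho$ on the part of $B$ where the sets $N(z_k(y))$ are disjoint. Lemma 1 gives a point $y$ there for which all these sets avoid $U$. Plant every $z_k(y)$ in $(w^d)_{d\in D}$.

At the end each $w^d$ is defined everywhere, and (1) gives the assertion. ∎

Take the test with $(Y,\rho)=(X_D,\mu^D)$ and the identity as its only map. It shows that $w^D(I)$ meets every Borel set of positive $\mu^D$-measure.

Apply Lemma 3 to the maps $w^D$, with every $\Xi_a=I$, and complete the resulting space. This defines $(I,\mathcal I,\lambda)$, and
$$w^D\text{ has law }\mu^D\text{ under }\lambda. \tag{2}$$

Since $n\circ w^D$ is the identity, $\lambda$ extends Lebesgue measure. In particular, countable sets are null. Also $w^D(g\cdot i)=g\,w^D(i)$ for $g\in G_D$. By Lemma 4, applied to all $D$ containing a given $d$, the action induced by $w^d$ consists of measure-preserving automorphisms of $(I,\mathcal I,\lambda)$.

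### 3.5 The sample space

Let $\mathcal R$ be the set of all admissible families on the frames fixed above. For $t\in\mathcal R$, let $t[\theta]$ be its scheme at parameter $\theta$.

Let $\Omega$ consist of all $\omega=(\theta,(c^t)_{t\in\mathcal R})$ such that $\theta\in[0,1]$ and each $c^t$ is a configuration with
$$c^t=w^{\phi(t)}\ \text{ off a countable set, for some }\phi(t)\in\mathcal D\text{ listing }t[\theta]. \tag{3}$$
For the family $t$, define $\xi(i,\omega)=c^t(i)$. Part (c) and the first sentence of (a) follow from (3) and Section 3.4.

Now let $T\subset\mathcal R$ and $D\subset\mathcal D$ be nonempty and countable. Let $\Omega_{T,D}$ be the set of states for which the indices $\phi(t)$, $t\in T$, can be chosen distinct and outside $D$. These sets decrease as $T$ and $D$ increase.

Write $g\cdot_\omega i$ for the action of $G_T$ in state $\omega$. Put $Y_{T,D}=X_T\times X_D^{G_T}$ and
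$$\eta^{T,D}(i,\omega)=\Big(c^T(i),\ \big(w^D(g\cdot_\omega i)\big)_{g\in G_T}\Big)\in Y_{T,D}.$$
The group $G_T$ acts on $Y_{T,D}$ by $h(x,f)=(hx,f(\,\cdot\,h))$, and
$$\eta^{T,D}(h\cdot_\omega i,\omega)=h\,\eta^{T,D}(i,\omega). \tag{4}$$

For $z\in X_D$, define a law $L_{\theta,z}$ on $Y_{T,D}$ as follows.

1. Draw $x\sim\mu^T_{\theta,n(z)}$.
2. Decorate the point $x$ with $z$.
3. Decorate every other point $y\in G_Tx$ with an independent draw from $\mu^D_{n(y)}$.
4. Let $f(g)$ be the decoration of $gx$.

These kernels are Borel and are consistent under restriction of $T$ and $D$. Put
$$\nu_\theta=\int L_{\theta,z}\,\mu^D(dz). \tag{5}$$
Under $\nu_\theta$, the record $x$ has the invariant law $\mu_\theta^T$, and all points of its orbit, including $x$, are decorated independently by the same rule. Hence $\nu_\theta$ is $G_T$-invariant.

**Lemma 6.** *For $\omega\in\Omega_{T,D}$, the map $\eta^{T,D}(\cdot,\omega)$ is $\mathcal I$-measurable with law $\nu_{\theta(\omega)}$.*

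*Proof.* Choose $\phi$ injective on $T$ with values outside $D$. There is a countable set off which $c^t=w^{\phi(t)}$ for all $t\in T$. Enlarge it to a countable set invariant under the action induced by $w^{\phi(T)}$.

Off this set the two actions agree. There, identifying $T$ with $\phi(T)$,
$$\eta^{T,D}(i,\omega)=\Big(z|_{\phi(T)},\ \big((gz)|_D\big)_{g\in G_{\phi(T)}}\Big),\qquad z=w^{\phi(T)\cup D}(i).$$
Now apply (2) and Lemma 4(2). ∎

For $a=(T,D,J)$, where $J\subset I$ is countable, put
$$f_a(\omega)=\big(\theta,(\eta^{T,D}(j,\omega))_{j\in J}\big),\qquad 
\rho_a=d\theta\,\bigotimes_{j\in J}L_{\theta,w^D(j)}.$$

**Lemma 7.** *The set $f_a(\Omega_{T,D})$ meets every Borel set $B$ with $\rho_a(B)>0$.*

*Proof.* Fix $\theta$ such that the section $B_\theta$ has positive measure under $\rho=\bigotimes_jL_{\theta,w^D(j)}$. Generate $(x_j,f_j)_{j\in J}\sim\rho$ by drawing first the $x_j$ and then the decorations.

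Let $(z_k)$ be a Borel enumeration of the decorations at the points of $G_Tx_j\setminus\{x_j\}$, $j\in J$, taking each point once. The fresh-names observation gives three facts:

- the sets $N(x_j)$ are almost surely pairwise disjoint;
- the sets $N(z_k)$ are almost surely pairwise disjoint;
- each fixed name lies in $\bigcup_kN(z_k)$ with probability zero.

Thus the $z_k$ form a test.

Remove a null set from $B_\theta$ so that, at every remaining point, the $N(x_j)$ are disjoint, $n(x_j)=j$, and $f_j(1)=w^D(j)$. We may also require that $f_j(g)$ depends only on $gx_j$ and has name $n(gx_j)$. Lemma 5 gives a remaining point satisfying
$$f_j(g)=w^D(n(gx_j))\qquad\text{for all }j\in J,\ g\in G_T. \tag{6}$$

Choose distinct $\phi(t)\notin D$ listing $t[\theta]$, for $t\in T$. This is possible because every scheme is listed uncountably often. By Lemma 2, change each $w^{\phi(t)}$ on a countable set to obtain configurations $c^t$ in which all the $x_j$ are planted. For $t\notin T$, let $c^t$ be any $w^d$ with $d$ listing $t[\theta]$.

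The resulting state $\omega$ lies in $\Omega_{T,D}$. By (1) and (6), $\eta^{T,D}(j,\omega)=(x_j,f_j)$ for all $j\in J$. Hence $f_a(\omega)\in B$. ∎

Order the triples $a$ by inclusion. Lemma 3, followed by completion, defines $(\Omega,\mathcal F,P)$. Every $\Omega_{T,D}$ is conull, $\theta$ is uniform, and
$$\text{given }\theta,\text{ the }\eta_i^{T,D},\ i\in I,\text{ are mutually independent with laws }L_{\theta,w^D(i)}. \tag{7}$$
Taking $T=\{t\}$ proves (b).

### 3.6 The Fubini extension

Let $\mathcal W_0$ consist of the sets
$$A=\{(i,\omega):(\eta^{T,D}(i,\omega),\omega)\in B\},\qquad B\in\mathcal B(Y_{T,D})\otimes\mathcal F.$$
Countably many such sets can be written with the same $T$ and $D$, so $\mathcal W_0$ is a $\sigma$-algebra. We claim that both iterated integrals of $1_A$ exist and equal
$$Q(A):=\int\nu_{\theta(\omega)}(B^\omega)\,P(d\omega), \tag{8}$$
where $B^\omega$ is the section of $B$ at $\omega$.

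*Integrating first in $i$.* Lemma 6 gives $\lambda(A^\omega)=\nu_{\theta(\omega)}(B^\omega)$ on the conull set $\Omega_{T,D}$. Integrating in $\omega$ gives (8).

*Integrating first in $\omega$.* The set $B$ involves only countably many members of $\mathcal F$. Hence there are an index $a=(T',D',J)$, with $T'\supset T$ and $D'\supset D$, and a Borel set $\tilde B$ such that $B^\omega=\tilde B^{f_a(\omega)}$ almost surely.

For $i\notin J$, (7) shows that the conditional law of $\eta_i^{T,D}$ given $f_a$ is $L_{\theta,w^D(i)}$. Therefore
$$P(A_i)=\int L_{\theta(\omega),w^D(i)}(B^\omega)\,P(d\omega).$$
The right side is a Borel function of $w^D(i)$, and $\lambda(J)=0$. Integrating in $i$ and using (2) and (5) gives (8). This proves the claim.

Since $Q(A)$ is an iterated integral of $1_A$, it is well defined and countably additive. Let $\mathcal W$ be the completion of $\mathcal W_0$. Null sets of $\mathcal W_0$ have almost all sections null, and $\lambda$ and $P$ are complete. So the Fubini property passes to sets in $\mathcal W$, and then to integrable functions.

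The variable $w^D(i)$ is a coordinate of $\eta^{T,D}(i,\omega)$. Thus $\mathcal W$ contains all measurable rectangles, and $Q$ extends $\lambda\otimes P$.

By (4), the map $(i,\omega)\mapsto(h\cdot_\omega i,\omega)$ pulls $A$ back to the set defined by the sections $h^{-1}B^\omega$, once $T$ is large enough that $h\in G_T$. Since $\nu_\theta$ is invariant, (8) is unchanged. The same holds for $h^{-1}$. This completes (a).

### 3.7 Proof of (d)

By the construction of $\mathcal I$, there are a countable $D$, a Borel map $F$ on $X_D$, and a $\mu^D$-null Borel set $Z$ such that $\beta(j)=F(w^D(j))$ whenever $w^D(j)\notin Z$. By (2), $\kappa_j=F_*\mu_j^D$ is a version of the required conditional law.

By (7), the probability that some $j\in N(\xi_i)\setminus\{i\}$ has $w^D(j)\in Z$ is at most
$$\sum_{\gamma}\int_0^1\!\int_{\{\gamma x\neq x\}}\mu^D_{n(\gamma x)}(Z)\,\mu_{\theta,i}(dx)\,d\theta .$$
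We have $\mu_j^D(Z)=0$ for almost every $j$. By (B), the displayed quantity vanishes for almost every $i$. Under the absolute continuity hypothesis it vanishes for every $i$.

Let $I_\beta$ be the set where it vanishes. For $i\in I_\beta$, the $\beta$-types of the other members of $N(\xi_i)$ are almost surely obtained by applying $F$ to their decorations. Now (d) follows from (7). Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

**(ii) implies (i).** Fix $\omega$. The image of $\lambda\otimes\#$ on the occupied slots under $(i,k)\mapsto e_k(h(i,\omega))$ is $\Lambda_{\theta(\omega)}$. The involution $\Pi_\omega$ preserves $\lambda\otimes\#$ and replaces each entry $e$ by $\bar e$. Since $\theta$ is onto, (i) follows.

**(i) implies (ii).** We construct an admissible family and apply Theorem 1.

By (H1) and disintegration of kernels [11, Chapter 1], the probability measures $C_{\theta,e}$ can be chosen jointly Borel in $(\theta,e)$. Consider the Borel set of $(\theta,e)$ at which $C_{\theta,e}$ is not carried by $\{e_k(h)=e\}$, or its name marginal has an atom. By (H2), its section at each $\theta$ is $\Lambda_\theta$-null. On this set, redefine $C_{\theta,e}$ using a uniform name and the chosen diary and slot containing $e$. Both properties now hold everywhere. We suppress $\theta$ from the notation.

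*Records.* A record is a rooted tree whose vertices carry diaries and pairwise distinct names. Each edge pairs an occupied slot at one endpoint with an occupied slot at the other, and the two entries are $e$ and $\bar e$ for some $e$. Every occupied slot belongs to exactly one edge.

Address each vertex by the sequence of slots leading to it from the root. This identifies the set $X$ of records with a Borel subset of a countable product of standard Borel spaces. Let $n(x)$ be the root's name.

*The group.* For $k,l\in\mathbb N$ and rational $q$, consider the edges that pair slot $k$ of a vertex named below $q$ with slot $l$ of a vertex named above $q$. No two of these edges share a vertex. Let $\sigma_{k,l,q}$ move the root across such an edge if there is one at the root, and otherwise fix the record.

These Borel involutions generate a countable group $\Gamma$. Every edge is crossed by some generator, so the orbit of a record consists of all its rerootings. We have a frame.

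*The laws.* Name the root $i$ and draw its diary from $\rho_i$. For every unpaired occupied slot, with entry $e$, independently draw $(j,h',l)\sim C_{\bar e}$. Create a vertex with name $j$ and diary $h'$, and pair the given slot with its slot $l$. Continue indefinitely.

Each new name has an atomless conditional law given the earlier draws. So almost surely the names are distinct and avoid any fixed $j\ne i$. The resulting laws $\mu_i$ on $X$ therefore satisfy (D).

*Balance.* Let $\hat C_e$ be the law of the half-tree obtained by drawing $(i,h,k)\sim C_e$ and growing through all occupied slots except $k$. Let $\vec\mu$ be $\mu\otimes\#$ on records with a marked occupied slot at the root. Cutting the marked edge identifies $\vec\mu$ with
$$\int\hat C_e\otimes\hat C_{\bar e}\ \Lambda(de).$$
By (i), this measure is invariant under exchanging the two halves. In other words, moving the root across the marked edge preserves $\vec\mu$. Restricting to the edges that define $\sigma_{k,l,q}$ shows that $\sigma_{k,l,q}$ preserves $\mu$. This proves (B).

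*Conclusion.* Let $\xi$ be given by Theorem 1. Let $h(i,\omega)$ be the root diary of $\xi(i,\omega)$. Let $\Pi_\omega(i,k)$ be the name and slot paired with the root's slot $k$.

Since $\xi_\omega$ is a configuration, $\Pi_\omega$ is an involution with the required entries. The component of $i$ in the graph of meetings is the tree $\xi(i,\omega)$.

The domain of $\Pi_\omega$ splits into countably many measurable pieces, on each of which $\Pi_\omega(i,k)=(\pi_\omega^\sigma(i),l)$ with $k$, $l$ and $\sigma$ fixed. By Theorem 1(a), it preserves $\lambda\otimes\#$. The remaining assertions follow from Theorem 1(b) and (c). ∎

## 5. Consequences

Everything in this section takes place on the single space of Theorem 1.

### 5.1 Static matching

**Corollary 1.** *There is a random full matching $\pi$, measurable from $\mathcal W$ to $\mathcal I$, such that every $\pi_\omega$ preserves $\lambda$ and the maps $\pi_i:\Omega\to(I,\mathcal I)$, $i\in I$, are mutually independent with law $\lambda$. The identity*
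$$\lambda(A_1\cap\pi_\omega^{-1}A_2)=\lambda(A_1)\lambda(A_2) \tag{9}$$
*holds almost surely for each pair $A_1,A_2\in\mathcal I$. For every $\omega$, it holds simultaneously for all Lebesgue measurable $A_1,A_2$.*

*Proof.* Let $\mathbb Z/2$ exchange the coordinates of $X=\{(i,j):i\neq j\}$. Take $n(i,j)=i$, with $j$ uniform under $\mu_i$. This scheme is admissible.

Theorem 1(a) gives measurability and measure preservation. Part (d), applied to finite vectors of indicator functions, gives independence and the law $\lambda$. Part (c) gives the last assertion.

For general $A_1,A_2$, use Sun's exact law of large numbers [17]: a bounded measurable process $f$ on a Fubini extension, with pairwise independent $f_i$, satisfies $\int f_\omega\,d\lambda=\int f\,dQ$ almost surely. Take $f(i,\omega)=1_{A_1}(i)1_{A_2}(\pi(i,\omega))$. ∎

This strengthens Theorem 2.4 of [7]. A proper extension of Lebesgue measure is unavoidable (compare [12, footnote 4]). Indeed, if $\pi_\omega$ were Lebesgue measurable, then $A_2=[0,\frac12]$ and $A_1=\pi_\omega^{-1}A_2$ would contradict (9).

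**Corollary 2.** *Let $\beta:I\to\mathbb N$ be any $\mathcal I$-measurable type function, with distribution $p$. Let $q_{kl}\ge0$ satisfy $\sum_lq_{kl}\le1$ and $p_kq_{kl}=p_lq_{lk}$. There is a random partial matching, measure preserving in every state, whose partner types are $\mathcal W$-measurable and mutually independent. If $p_k>0$, every agent of type $k$ meets type $l$ with probability $q_{kl}$.*

*Proof.* Let $\mathbb Z$ shift the sequences in $(I\times[0,1])^{\mathbb Z}$ whose first coordinates, the names, are distinct. Call the second coordinates marks. Under $\mu_i$, the name at position $0$ is $i$, and all other names and all marks are independent and uniform. Theorem 1 realizes this admissible scheme, arranging the agents in copies of $\mathbb Z$.

Using its mark, an agent of type $k$ requests type $l$ with probability $q_{kl}$. Regard the request as a bracket of colour $\{k,l\}$. It is opening if $k<l$ and closing if $k>l$. If $k=l$, decide by a fair coin, also obtained from the mark.

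Pair the brackets of each colour by the usual nesting rule, as in Meshalkin's code [13]. Unpaired agents remain single. This defines an involution that is piecewise a power of the shift, on measurable pieces. By Theorem 1(a), it preserves $\lambda$ and its partner types are $\mathcal W$-measurable.

By Theorem 1(d), the type-and-mark sequences seen from different agents are mutually independent, and each is i.i.d. away from position $0$. Opening and closing brackets of a given colour are equally likely, because $p_kq_{kl}=p_lq_{lk}$. Recurrence of simple random walk shows that a request is almost surely met when $p_kq_{kl}>0$. ∎

Theorem 2.6 of [7] is the case
$$q_{kl}=\frac{(1-q_k)(1-q_l)p_l}{\sum_r(1-q_r)p_r}, \tag{10}$$
where the ratio is zero if the denominator vanishes. Here the sample space no longer depends on $\beta$ or $q$.

### 5.2 Discrete time

Let $S$ be a standard Borel type space with initial law $p^0$. Choose an initial type function $\alpha^0$ with law $p^0$ that is a Borel function of $u(i)$.

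For each period $m\geq1$, take the following probability kernels. Each may depend in a jointly Borel way on $\theta$ and on the current type distribution $p$.

- A mutation kernel $b^m(s,\cdot)$ on $S$.
- A partner kernel $q^m(s,\cdot)$ on $S\cup\{\partial\}$, such that $p(ds)\,q^m(s,dr)$ is symmetric on $S\times S$.
- An outcome kernel $\nu^m(s,r;ds',dr')$ that commutes with exchanging the two partners.

Unmatched agents keep their post-mutation types. For each $\theta$, applying the kernels in turn defines a post-mutation law $p^{m-1/2}$ and an end-of-period law $p^m$.

**Corollary 3.** *There are $\mathcal W$-measurable type processes and measure-preserving random partial matchings $\pi^m$ realizing these kernels. Given $\theta$, the agents' histories are mutually independent Markov processes with the prescribed transitions, started from $\alpha^0(i)$. In every state and period, the cross-sectional type distributions are $p^{m-1/2}$ and $p^m$.*

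*Proof.* A diary records, for each $m$, the post-mutation type $s_m$, the partner's type $r_m$, and their new types $s_m',r_m'$. If the agent is unmatched, then $r_m=r_m'=\partial$ and $s_m'=s_m$.

Let $\rho_{\theta,i}$ be the Markov law started at $\alpha^0(i)$, with the kernels evaluated along the recursion above. If the agent is matched in period $m$, slot $m$ contains $(m,s_m,r_m,s_m',r_m')$. The involution on entries exchanges the partners.

In period $m$, the meeting intensity is
$$p^{m-1/2}(ds)\,q^m(s,dr)\,\nu^m(s,r;ds',dr'),\qquad r\in S.$$
It is finite and symmetric, and (H2) holds by the choice of $\alpha^0$. Apply Theorem 2. Since entries contain the date, slot $m$ is always paired with slot $m$. This defines $\pi^m$. ∎

Theorem 3.1 of [7] is the case of finite $S$, constant mutation kernel, partner kernel (10), and outcome law $\nu_{kl}\otimes\nu_{lk}$. Choose $\alpha^0$ to take only values of positive $p^0$-mass. The Markov conditional independence conditions of [7] then hold for every pair of distinct agents.

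The same proof covers enduring partnerships formed at random. Use one entry per partnership, containing its starting date and both type paths through its dissolution. If the formation measure and the pair's transition law are symmetric, so is the meeting intensity.

### 5.3 Continuous time with unbounded rates

Let $m_t(s,ds')$ and $k_t(s;dr,ds',dr')$ be finite Borel kernels on a standard Borel type space $S$. The first gives mutation rates. The second gives the rate at which an agent of type $s$ meets type $r$, with new types $s'$ and $r'$. Put
$$R_t(s,B)=m_t(s,B)+k_t(s;S\times B\times S),\qquad c_t(s)=R_t(s,S).$$
Assume that for each $T$ there is a finite Borel function $\bar c_T$ on $S$, possibly unbounded, with $c_t\le\bar c_T$ for $t\le T$.

**Corollary 4.** *Let $(p_t)_{t\geq0}$ be a Borel family of probability measures such that $\int_0^T\!\int c_t\,dp_t\,dt<\infty$ for every $T$, and*
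$$p_t(B)=p_0(B)+\int_0^t\Big[(p_vR_v)(B)-\int_Bc_v\,dp_v\Big]dv \tag{11}$$
*for all $t$ and all Borel $B$. Suppose that $p_t(ds)\,k_t(s;dr,ds',dr')$ is symmetric under exchanging the partners, for almost every $t$.*

*Then there is a continuous-time random matching system, as in Theorem 2(ii), in which the agents' histories are mutually independent nonexplosive Markov jump processes with these mutation and meeting rates. In every state and at every time $t$, the cross-sectional type distribution is $p_t$.*

Rates that depend on the type distribution are included by evaluating them along the given solution. No uniqueness is assumed for the resulting nonlinear equation.

*Proof.* We first show that Feller's minimal jump process [9], with these rates and initial law $p_0$, is nonexplosive and has marginals $p_t$. Put
$$A(dv,ds)=\delta_0(dv)\,p_0(ds)+dv\,(p_vR_v)(ds),$$
which is finite on each $[0,T]\times S$. Define
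$$\tilde p_t(B)=\int_{[0,t]\times B}\exp\Big(-\int_v^tc_\tau(s)\,d\tau\Big)A(dv,ds). \tag{12}$$
Fubini's theorem gives
$$\tilde p_t(B)=A([0,t]\times B)-\int_0^t\!\int_Bc_v\,d\tilde p_v\,dv.$$
By (11), $p_t$ satisfies the same equation. Apply Gronwall's inequality to the total variation of $p_t-\tilde p_t$ on $\{\bar c_T\le M\}$, and let $M\to\infty$. This gives $p_t=\tilde p_t$.

Let $p_t^{(j)}(B)$ be the probability that the minimal process has had exactly $j$ events by time $t$ and lies in $B$. Events that leave the type unchanged are counted. Formula (12) yields $p^{(0)}$ when $A$ is replaced by $\delta_0\otimes p_0$. It yields $p^{(j+1)}$ when $A$ is replaced by $dv\,(p_v^{(j)}R_v)$. Induction on the partial sums therefore gives $\sum_jp_t^{(j)}\le p_t$.

The expected number of events by time $T$ is
$$\sum_j\int_0^T\!\!\int c_t\,dp_t^{(j)}\,dt\ \le\ \int_0^T\!\!\int c_t\,dp_t\,dt<\infty.$$
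So the process is nonexplosive. Consequently $\sum_jp_t^{(j)}$ has mass one and equals $p_t$.

Choose $\alpha^0$ with law $p_0$ as a Borel function of $u(i)$, avoiding the $p_0$-null set of starting points from which explosion is possible. A diary consists of an initial type and a locally finite list of mutations and meetings at distinct times. Let $\rho_i$ be the law of the diary of the process started at $\alpha^0(i)$. The slots hold the successive meetings $(t,s,r,s',r')$.

Summing over the number of preceding events shows that the meeting intensity is
$$dt\,p_t(ds)\,k_t(s;dr,ds',dr').$$
It is symmetric and finite on bounded time intervals, so Theorem 2 applies. The type at time $t$ is a Borel function of the diary and $t$. This gives joint measurability, and the assertion about all times follows from the cross-sectional law of the diaries. ∎

For example, the spatially homogeneous hard-sphere Boltzmann equation on $S=\mathbb R^3$ has
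$$c_t(s)=\int|s-r|\,p_t(dr)\le|s|+\int|r|\,p_t(dr).$$
Hence every solution whose first moment is locally bounded in time is realized exactly by independent random collisions.

### 5.4 Models beyond hyperfinite matching

By the refutation of the Aldous–Lyons conjecture [4], some finitely generated free group $\Gamma$ has a conjugation-invariant random subgroup $K$ with the following property. Its law is not a weak limit of laws of stabilizers of uniformly chosen points in finite $\Gamma$-sets.

Give the cosets of $K$ independent uniform names, and let $x(\gamma)$ be the name of $\gamma K$. Let $\Gamma$ act by $(\delta x)(\gamma)=x(\gamma\delta)$ on
$$X=\{x\in I^\Gamma: x(\gamma)=x(\delta)\Rightarrow\gamma x=\delta x\},$$
and put $n(x)=x(1)$. Setting $x(1)=i$ defines $\mu_i$. Conjugation invariance gives (B), and the independent uniform names give (D).

Theorem 1 therefore yields an independent random action in which, in every state, the stabilizer of a $\lambda$-random agent has the law of $K$. Internal permutations of a hyperfinite set with Loeb counting measure cannot have this stabilizer law, since transfer would give approximating finite actions. So Theorem 1 includes models that the internal matchings used in [2, 5, 7] cannot realize.

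## References

1. D. Aldous and R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007).
2. F. Biagini, A. Mazzon, T. Meyer-Brandis and K. Oberpriller, Liquidity based modeling of asset price bubbles via random matching, arXiv:2210.13804; supplement, arXiv:2311.15793.
3. C. Bordenave and P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, *Probab. Theory Related Fields* 163 (2015).
4. L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, The Aldous–Lyons Conjecture I: Subgroup Tests, arXiv:2408.00110; L. Bowen, M. Chapman and T. Vidick, The Aldous–Lyons Conjecture II: Undecidability, preprint (2024).
5. D. Duffie, L. Qiao and Y. Sun, Dynamic directed random matching, *J. Econom. Theory* 174 (2018).
6. D. Duffie, L. Qiao and Y. Sun, Continuous time random matching, *Ann. Appl. Probab.* 35 (2025), 1755–1790.
7. D. Duffie and Y. Sun, Existence of independent random matching, *Ann. Appl. Probab.* 17 (2007), 386–419.
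8. D. Duffie and Y. Sun, The exact law of large numbers for independent random matching, *J. Econom. Theory* 147 (2012).
9. W. Feller, On the integro-differential equations of purely discontinuous Markoff processes, *Trans. Amer. Math. Soc.* 48 (1940).
10. S. Kakutani and J. C. Oxtoby, Construction of a non-separable invariant extension of the Lebesgue measure space, *Ann. of Math.* 52 (1950).
11. O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.
12. A. McLennan and H. Sonnenschein, Sequential bargaining as a noncooperative foundation for Walrasian equilibrium, *Econometrica* 59 (1991).
13. L. D. Meshalkin, A case of isomorphism of Bernoulli schemes, *Dokl. Akad. Nauk SSSR* 128 (1959).
14. J. Mycielski, Algebraic independence and measure, *Fund. Math.* 61 (1967).
15. K. Podczeck, On existence of rich Fubini extensions, *Econom. Theory* 45 (2010).
16. K. Podczeck and D. Puzzello, Independent random matching, *Econom. Theory* 50 (2012).
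17. Y. Sun, The exact law of large numbers via Fubini extension and characterization of insurable risks, *J. Econom. Theory* 126 (2006).
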